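\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\thesubsection}{\arabic{subsection}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{defi*}{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\DM}{\mathrm{DM}^{\et}}
\newcommand{\DMgm}{\mathrm{DM}^{\et}_{\mathrm{gm}}}
\newcommand{\DMc}{\mathrm{DM}^{\et}_{c}}
\newcommand{\SH}{\mathrm{SH}}
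\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Dperm}[1]{\mathrm{D}_{\mathrm{perm}}(#1[C_2])}
\newcommand{\Dperf}[1]{\mathrm{D}_{#1\text{-}\mathrm{perf}}(#1[C_2])}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator*{\colim}{colim}

\title{Étale motives of geometric origin and real points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when every constructible étale motive is of geometric origin, over any qcqs scheme and for any commutative ring of coefficients. The only obstruction lies at the real points of the scheme and at the prime $2$. For Noetherian coefficients, the two notions agree if and only if the scheme has no real point or the ring is regular at every prime containing $2$. For étale motivic spectra, they agree if and only if the scheme has no real point.
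\end{abstract}
\tableofcontents

\subsection{Introduction.}

Let $X$ be a qcqs scheme and let $\Lambda$ be a commutative ring spectrum, for instance an ordinary commutative ring. We write $\DM(X,\Lambda)$ for the $\infty$-category of étale motives. It is obtained from étale hypersheaves of $\Lambda$-modules on smooth $X$-schemes by contracting $\mathbb{A}^1$ and inverting the Tate twist. For the sphere spectrum $\Lambda=\Sph$, its objects are the étale motivic spectra. Smooth morphisms are always finitely presented, and $\Lambda[Y]$ denotes the motive of a smooth $X$-scheme $Y$. The word \emph{ring}, used alone, means an ordinary commutative ring.

We compare two finiteness conditions on motives.

\begin{defi*}
The \emph{geometric} motives, or motives \emph{of geometric origin}, form the smallest thick subcategory $\DMgm(X,\Lambda)$ containing all the $\Lambda[Y](n)$, $n\in\Z$. A motive is \emph{constructible} if every affine open of $X$ has a finite stratification by constructible locally closed subschemes over which it is dualisable. Constructible motives form a subcategory $\DMc(X,\Lambda)$.
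\end{defi*}

The comparison involves representations of the group $C_2$ of order two. For a ring $\Lambda$, let $\Dperf{\Lambda}\subseteq\D(\Lambda[C_2])$ consist of the complexes which are perfect over $\Lambda$. Let $\Dperm{\Lambda}$ be its thick subcategory generated by the permutation modules $\Lambda$ and $\Lambda[C_2]$. We call $\Lambda$ \emph{$2$-regular} if these two categories are equal.

A \emph{real point} of $X$ is a morphism $r\colon\Spec R\to X$ with $R$ a real closed field. For a motive $M$, the rigidity theorem turns $r^*M/2$ into a complex of Galois modules $\theta_r(M)\in\D(\Lambda[C_2])$.

\begin{mainthm}[Theorems \ref{nonreal}, \ref{real}, \ref{noeth} and \ref{sphere}, Corollaries \ref{sheaf} and \ref{iff}]
Let $X$ be a qcqs scheme, of arbitrary dimension.
\begin{enumerate}
\item Let $\Lambda$ be a commutative ring spectrum. A motive is constructible if and only if it is étale-locally geometric. If $X$ has no real point, or if $2$ is invertible in $\Lambda$, then $\DMgm(X,\Lambda)=\DMc(X,\Lambda)$.
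\item Let $\Lambda$ be a ring. A motive $M$ is geometric if and only if it is constructible and $\theta_r(M)$ lies in $\Dperm{\Lambda}$ for every real point $r$ of $X$.
\item Let $\Lambda$ be a ring. The following are equivalent:
\begin{enumerate}
\item $\DMgm(X,\Lambda)=\DMc(X,\Lambda)$;
\item $\DMgm(-,\Lambda)$ is an étale hypersheaf on qcqs $X$-schemes;
\item $X$ has no real point or $\Lambda$ is $2$-regular.
\end{enumerate}
A Noetherian ring $\Lambda$ is $2$-regular if and only if $\Lambda_{\mathfrak p}$ is regular for every prime $\mathfrak p$ containing $2$.
\item We have $\DMgm(X,\Sph)=\DMc(X,\Sph)$ if and only if $X$ has no real point.
\end{enumerate}
\end{mainthm}

The problem comes from Cisinski and Déglise \cite{CD16}, who identified constructible motives with étale-locally geometric ones over finite-dimensional Noetherian schemes. The closest earlier result is the main theorem of Ruimy and Tubach \cite{RT24}: conditions (a) and (b) hold for finite-dimensional schemes when $\Lambda$ is a filtered colimit of regular rings. Such rings are $2$-regular (Proposition \ref{suff}), so their theorem is a special case of ours. Using an example of Balmer and Gallauer \cite{BG22}, they also showed that (a) fails over $\mathbb{R}$ for $\F_2[x]/(x^2-1)$ and $\Z[x]/(x^2-1)$. Under bounds on Krull dimension and cohomological dimension, both notions are known to mean compactness \cite{CD16,RT24}. For rings and finite-dimensional schemes, part (1) could be deduced from this and the continuity theorems of \cite{RT24}.

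Those continuity theorems assume finite dimension, so we cannot use them to reduce to Noetherian schemes. We prove a substitute that holds at the points of any qcqs scheme.

\begin{thm*}[Continuity at a point; Theorem \ref{cont}]
Let $K$ be a separably closed field, let $\Spec K\to X$ be a morphism and let $N$ be any object of $\DM(X,\Lambda)$. Then
$$\colim_{T}\Gamma(T,N)\simeq\Gamma(\Spec K,N),$$
where $T$ runs over the affine finitely presented $X$-schemes equipped with an $X$-morphism from $\Spec K$.
\end{thm*}

Part (1) follows from this and a nilpotence property of finite étale covers. A Galois-theoretic argument then reduces part (2) to real closed fields. For the last assertion of (3), we attach to each singular prime above $2$ an explicit involution which cannot be built from permutation modules. We finish with the sphere, where the obstruction is detected by Steenrod squares.

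\begin{rem*}
Two questions are not settled here. For non-Noetherian rings, $2$-regularity is the exact condition, but we do not know an ideal-theoretic description of it. Over schemes with real points, we give no criterion for ring spectra other than ordinary rings, the sphere, and those in which $2$ is invertible.
\end{rem*}

\subsection{Recollections and first gluing properties.}

All schemes are qcqs, and $\Lambda$ is a commutative ring spectrum unless stated otherwise. We write $M_T$ for the pullback of a motive $M$ to $T$, and $\Gamma(T,M)$ for the mapping spectrum $\map(\Lambda_T,M_T)$.

Let $\SH(X)$ be the Morel--Voevodsky category, built from Nisnevich sheaves without hypercompletion. Then $\DM(X,\Sph)$ is the localisation of $\SH(X)$ at the twists and shifts of étale hypercovers, and $\DM(X,\Lambda)$ is the category of $\Lambda$-modules in $\DM(X,\Sph)$. We denote the localisation functor by $L$ and view $\DM(X,\Sph)$ as the subcategory of \emph{local} objects. We denote pullback in $\SH$ by $f^\circ$, so that $f^*=Lf^\circ$. The $L$-equivalences are stable under tensor products and under $f^\circ$. If $f$ is smooth, then $f^\circ$ preserves local objects.

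The functor $\DM(-,\Lambda)$ is an étale hypersheaf (see \cite[\S3]{BH21}), so dualisability is an étale-local property. Pullbacks and the functors $f_\sharp$ preserve geometric motives, and $M\otimes\Lambda[Y]\simeq f_\sharp f^*M$ for $f\colon Y\to X$ smooth.

Call a scheme \emph{$d$-bounded} if it is Noetherian of dimension at most $d$ and its residue fields have cohomological dimension at most $d$. A scheme of finite type over $\Z$, of dimension at most $e$ and without real points, is $(e+2)$-bounded \cite[II.4]{Ser}. We use the following known results. Limits of schemes are cofiltered, with affine transition maps.

\begin{enumerate}
\item[(A)] \cite[Appendix C]{Hoy14}. The category $\SH(X)$ is compactly generated by the $\Sph[Y](n)$ and satisfies localisation. If $S=\lim S_\alpha$, the category of compact objects of $\SH(S)$ is the colimit of those of the $\SH(S_\alpha)$. Consequently, for $P$ compact and $N$ arbitrary over some $S_\alpha$, the spectrum of maps between their pullbacks to $S$ is the colimit of the spectra of maps between their pullbacks to the $S_\beta$. The same holds after inverting a prime.
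\item[(B)] \cite[Propositions 2.5.11 and 3.2.3]{AGV22}; see also \cite[Corollary 5.7]{Bac21}. If $S$ is $d$-bounded, the $\Sph[Y](n)$ are compact generators of $\DM(S,\Sph)$. Hence the compact objects of $\DM(S,\Lambda)$ are the geometric ones. If $S=\lim S_\alpha$, with $S$ and all the $S_\alpha$ being $d$-bounded for the same $d$, then $\colim\DMgm(S_\alpha,\Sph)\simeq\DMgm(S,\Sph)$.
\item[(C)] Rigidity \cite[Theorems 3.1 and A.1]{BH21}. Let $\rho\colon\Sh(X_{\et},\Lambda)\to\DM(X,\Lambda)$ be the canonical symmetric monoidal functor on hypersheaves, and let $\ell$ be a prime. If $\ell$ is invertible on $X$ and $\Lambda$ is an $\F_\ell$-algebra, then $\rho$ is an equivalence. If $\ell=0$ on $X$, then $\ell$ acts invertibly on $\DM(X,\Lambda)$ for every $\Lambda$.
\item[(D)] \cite[Theorem 3.2.1]{EK20}. If $k$ is a field of characteristic exponent $p$, the $\Sph[Y](n)$ become dualisable in $\SH(k)[1/p]$.
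\end{enumerate}

The next lemma is standard. We recall its proof to show that no bound on the dimension is involved.

\begin{lem}\label{loc}
Let $i\colon Z\to X$ be a closed immersion with quasi-compact open complement $j\colon U\to X$. Every $M$ in $\DM(X,\Lambda)$ fits in an exact triangle
$$j_\sharp j^*M\to M\to i_*i^*M.$$
If $M_U$ and $M_Z$ are geometric, so is $M$.
\end{lem}
\begin{proof}
Every smooth $Z$-scheme has a finite open cover by schemes $Y_Z$ with $Y$ smooth over $X$ \cite[18.1.1]{EGA}. Quasi-compact opens of such schemes are again of this form. By Mayer--Vietoris, the $\Lambda[Y_Z](n)$ therefore generate $\DMgm(Z,\Lambda)$. Likewise, the $\Sph[Y_Z]$ generate Nisnevich sheaves of spectra on smooth $Z$-schemes.

For the triangle we may take $\Lambda=\Sph$. Let $s$ be the canonical functor from Nisnevich sheaves of spectra to $\SH$. On sheaves of spectra, $i_*$ commutes with colimits and with $\mathbb{A}^1$-localisation, since both are computed sectionwise. The Morel--Voevodsky localisation theorem holds before and after inverting the Tate twist. It shows that $si_*$ and $i_*s$ both send $\Sph[Y_Z]$ to the cone of $\Sph[Y_U]\to\Sph[Y]$. Both functors preserve colimits, so the exchange map $si_*\to i_*s$ is an equivalence.

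A nonzero quotient of a strictly henselian ring is strictly henselian. Hence $i_*$ preserves the sheaves $F$ whose étale stalks vanish. The corresponding objects $sF(n)$ generate the kernel of $L$, so $i_*$ preserves this kernel. It also preserves local objects, and therefore commutes with $L$. Applying $L$ to the localisation triangle of $\SH$ gives the required triangle.

The triangle shows that $i_*\Lambda[Y_Z](n)$ is geometric. So $i_*$ preserves geometric motives, which gives the last claim.
\end{proof}

As usual, it follows that $\DM(X,\Lambda)\simeq\DM(X_{\mathrm{red}},\Lambda)$. By a \emph{stratum} of $X$ we mean an affine scheme with a finitely presented immersion into $X$. For $x\in X$, the scheme $\Spec k(x)$ is the limit of the strata containing $x$.

\begin{lem}\label{glue}
A motive $M$ over $X$ is geometric (resp.\ constructible) if and only if every point of $X$ lies in a stratum over which $M$ is geometric (resp.\ dualisable).
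\end{lem}
\begin{proof}
The condition is clearly necessary. Suppose it holds. The constructible topology is compact, so finitely many such strata $Z_a$ cover $X$. Write each $Z_a$ as a difference of two quasi-compact opens. These opens, together with $\emptyset$ and $X$, generate a finite lattice. Choose a maximal chain $\emptyset=U_0\subset\dots\subset U_m=X$ in it. By maximality, $U_b\setminus U_{b-1}$ is contained in or disjoint from each member of the lattice, so it is contained in some $Z_a$. In the geometric case we conclude by Lemma \ref{loc} and induction on $b$. In the other case, the same construction on each affine open of $X$ gives the required stratification.
\end{proof}

\begin{lem}\label{gmc}
Geometric motives are constructible.
\end{lem}
\begin{proof}
By Lemma \ref{glue}, constructible motives form a thick subcategory stable under twists, so it suffices to treat $\Lambda[Y]$. Let $x\in X$ have characteristic exponent $p$. By (D), $\Sph[Y]$ has a dual in $\SH(k(x))[1/p]$, which is compact because the unit is. By (A), the duality data spread out to $\SH(Z)[1/p]$ for some stratum $Z$ containing $x$. If $p>1$, we may assume that $p=0$ on $Z$. By (C), there is then a symmetric monoidal functor $\SH(Z)[1/p]\to\DM(Z,\Lambda)$, and $\Lambda[Y]_Z$ is dualisable.
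\end{proof}

\subsection{Continuity at a point.}

Let $K$ be a field and let $\xi\colon\Spec K\to X$ be a morphism. A \emph{neighbourhood} of $\xi$ is a factorisation $\Spec K\to T\to X$ with $T$ an affine scheme of finite presentation over $X$. Neighbourhoods form a cofiltered system with limit $\Spec K$, and any cofiltered system of neighbourhoods with this limit defines the same pro-object. Thus:
\begin{itemize}
\item if $K=k(x)$, every neighbourhood is refined by a stratum containing $x$;
\item if $K$ is a separable closure of $k(x)$, every neighbourhood is refined by a surjective finite étale cover of a stratum containing $x$.
\end{itemize}

\begin{thm}\label{cont}
Let $N$ be an object of $\DM(X,\Lambda)$. The map
$$\colim_T\Gamma(T,N)\to\Gamma(\Spec K,N),$$
where $T$ runs over the neighbourhoods of $\xi$, is an equivalence in each of the following cases:
\begin{enumerate}
\item $K$ is separably closed;
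\item $\Lambda$ is a ring and $N$ is dualisable.
\end{enumerate}
\end{thm}

The main point is that pulling back to a separably closed field requires no further localisation. The proof uses that $L$ is smashing over such a field. For the analogous phenomenon on small sites, see Clausen and Mathew \cite{CM21}.

\begin{lem}\label{key}
Let $K$ be separably closed. Put $B=\Spec\Z$ if $K$ has characteristic $0$, and $B=\Spec\F_p$ if it has characteristic $p>0$. For every $B$-scheme $X$ and every $\xi\colon\Spec K\to X$, the functor $\xi^\circ\colon\SH(X)\to\SH(K)$ preserves local objects.
\end{lem}
\begin{proof}
For a scheme $S$, let $E_S\in\SH(S)$ be the image of the unit under $L$.

\emph{Step 1: $E_K\otimes P$ is local for every $P$ in $\SH(K)$.} By (B), $L$ sends the compact generators of $\SH(K)$ to compact objects. Hence local objects are closed under colimits in $\SH(K)$, and we may assume that $P=\Sph[Y](n)$. Let $p$ be the characteristic exponent. By (C), $E_K$ lies in $\SH(K)[1/p]$. By (D), $P[1/p]$ has a dual $P^\vee$ there. So $E_K\otimes P\simeq\underline{\mathrm{Hom}}(P^\vee,E_K)$. This is local, because $L$-equivalences are stable under tensor products.

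\emph{Step 2: $E_K$ is the pullback of $E_B$ in $\SH$.} Say that $b\colon S\to B$ is \emph{good} if the canonical map $b^\circ E_B\to E_S$ is an equivalence. Smooth $B$-schemes are good. Suppose that $S=\lim S_\alpha$, that the $S_\alpha$ are good, and that $S$ and the $S_\alpha$ are $d$-bounded for one $d$. Any generator $P=\Sph[Y](n)$ over $S$ comes from a compatible family of generators $P_\alpha$, for $\alpha$ large. Then (A) and (B) give, respectively,
$$\map(P,b^\circ E_B)\simeq\colim_\alpha\map(P_\alpha,E_{S_\alpha})\simeq\map(P,E_S).$$
So $S$ is good.

Assume that $K$ has finite transcendence degree $e$ over its prime field. By generic smoothness, $K$ is the filtered union of its subrings which are smooth over $B$ and contain $\sqrt{-1}$. These are all $(e+3)$-bounded, so $\Spec K$ is good. In general, $K$ is a filtered union of separably closed subfields of finite transcendence degree. These are $0$-bounded, so $\Spec K$ is again good.

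\emph{Step 3.} Let $N\in\SH(X)$ be local and let $b\colon X\to B$ be the structure map. The map $N\to b^\circ E_B\otimes N$ is an $L$-equivalence with local source, so it has a retraction. Apply $\xi^\circ$. By Step 2, $\xi^\circ N$ is a retract of $E_K\otimes\xi^\circ N$, which is local by Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cont}]
(1) Pullback commutes with restriction of scalars, so we may take $\Lambda=\Sph$. Let $A$ be the colimit in the statement. Every sufficiently small neighbourhood $T$ is a $B$-scheme, with $B$ as in Lemma \ref{key}. For such a $T$, put
$$A_T=\colim_{t\colon T'\to T}\map_{\SH(T')}(\Sph,t^\circ N_T),$$
where $T'$ runs over the neighbourhoods refining $T$. There are natural maps
$$\Gamma(T,N)\to A_T\to A\to\Gamma(\Spec K,N).$$
By (A), $A_T$ is the spectrum of sections of the pullback of $N_T$ to $\SH(K)$. This pullback is local by Lemma \ref{key}, so $A_T\to\Gamma(\Spec K,N)$ is an equivalence. Hence $A\to\Gamma(\Spec K,N)$ is surjective on homotopy groups. It is also injective, since every class in $\pi_*A$ comes from $\pi_*\Gamma(T,N)$, and thus from $\pi_*A_T$, for some $T$.

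(2) Let $C(K)$ be the cofibre of the map in the statement. It is functorial in the field $K$ over $X$. We first show that $\pi_*C(K)$ is torsion. Let $K'$ run over the finite subextensions of a separable closure $K^s/K$. The colimit over neighbourhoods commutes with filtered unions of fields. Moreover $\colim_{K'}\Gamma(\Spec K',N)\simeq\Gamma(\Spec K^s,N)$, by (1) applied over $\Spec K$. So
$$\colim_{K'}C(K')\simeq C(K^s)=0,$$
where the vanishing is (1) applied over $X$.

Fix $K'$, of degree $d$, and spread it out to a finite étale cover $T_0'\to T_0$ of degree $d$ of a neighbourhood of $\xi$. The schemes $T_0'\times_{T_0}T$ form a system of neighbourhoods with limit $\Spec K'$. The usual maps of étale sheaves $\Z\to\Z[T_0']\to\Z$ have composite $d$. They induce maps $C(K)\to C(K')\to C(K)$ with composite $d$, the first being the natural one. Every class in $\pi_*C(K)$ vanishes in some $\pi_*C(K')$, so it is torsion.

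It remains to show that $C(K)/\ell=0$ for every prime $\ell$. After replacing $X$ by a neighbourhood, $\ell$ is either zero or invertible on $X$. In the first case $N/\ell=0$ by (C). In the second, (C) identifies $N/\ell$ with a dualisable object of $\Sh(X_{\et},\Lambda\otimes^L_\Z\F_\ell)$, compatibly with pullbacks. Such an object is locally constant with perfect values \cite[Corollary 7.4.12]{MW22}. As $\Lambda$ is a ring, it is therefore a bounded complex of abelian sheaves. The claim follows from the continuity of étale cohomology \cite[VII, 5.7]{SGA4}.
\end{proof}

\begin{cor}\label{spread}
Assume that $K$ is separably closed or that $\Lambda$ is a ring. Let $M$ be a constructible motive over $X$. If $M_K$ is geometric, then $M_T$ is geometric for some neighbourhood $T$ of $\xi$.
\end{cor}
\begin{proof}
Two constructible motives $M_1,M_2$ over a neighbourhood become dualisable over a smaller one. Applying Theorem \ref{cont} to $M_1^\vee\otimes M_2$ shows that
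$$\colim_T\DMc(T,\Lambda)\to\DM(K,\Lambda)$$
is fully faithful. By Lemma \ref{gmc}, the motives $P_K$, with $P$ geometric over some neighbourhood, therefore form a stable subcategory. It contains all the $\Lambda[Y](n)$, because smooth $K$-schemes spread out. So $M_K$ is a retract of some $P_K$. By full faithfulness, $M_T$ is a retract of $P_T$ for $T$ small enough.
\end{proof}

\subsection{Constructible motives are étale-locally of geometric origin.}

\begin{thm}\label{nonreal}
Let $\Lambda$ be a commutative ring spectrum and let $X$ be a qcqs scheme. If $X$ has no real point, or if $2$ is invertible in $\Lambda$, then
$$\DMgm(X,\Lambda)=\DMc(X,\Lambda).$$
\end{thm}

The next lemma is a descendability argument of a known kind. Compare Khan \cite{Kha26}, who proves descendability in étale motivic spectra under bounds on the cohomological dimension.

\begin{lem}\label{desc}
Let $Z=\Spec A$ have no real point, let $Z'\to Z$ be finite étale and surjective, and let $M$ be a motive over $Z$. If $M_{Z'}$ is geometric, so is $M$.
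\end{lem}
\begin{proof}
By \cite[Theorem 4.3.7]{BCR98}, $-1$ is a sum of squares in $A$. Choose a finitely generated subring $A_0\subseteq A$ in which $-1$ is a sum of squares and over which the cover is defined. Then $\Spec A_0$ is $d$-bounded for some $d$, so the unit of $\DM(A_0,\Lambda)$ is compact by (B). By étale descent, the unit is the colimit of the motives of the \v{C}ech nerve of the cover. Hence it is a retract of a finite skeleton.

Pulling back, $\Lambda_Z$ lies in the thick subcategory generated by the motives of the $Z'_m=Z'\times_Z\dots\times_ZZ'$, with $m\geq1$ factors. So $M$ lies in the thick subcategory generated by the $M\otimes\Lambda[Z'_m]$. These are geometric, because the $M_{Z'_m}$ are.
\end{proof}

Over a $\Z[1/2]$-scheme $S$, descent along the $C_2$-torsor $S[\sqrt{-1}]\to S$ turns a $\Lambda$-module $V$ with $C_2$-action into an étale hypersheaf. We write $V_S$ for its image under $\rho$. This construction is exact, symmetric monoidal and compatible with pullback. It sends $\Lambda[C_2]$ to the motive of $S[\sqrt{-1}]$. If $V$ is perfect over $\Lambda$, then $V_S$ is dualisable.

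\begin{proof}[Proof of Theorem \ref{nonreal}]
One inclusion is Lemma \ref{gmc}. Let $M$ be constructible, and assume first that $X$ has no real point. Let $x\in X$ and let $K$ be a separable closure of $k(x)$. The motive $M_K$ is dualisable. By (B) the unit over $K$ is compact, so $M_K$ is compact and hence geometric. By Corollary \ref{spread}, $M$ is geometric over a surjective finite étale cover of a stratum $Z$ containing $x$. By Lemma \ref{desc}, $M_Z$ is geometric. Lemma \ref{glue} now shows that $M$ is geometric.

Assume instead that $2$ is invertible in $\Lambda$, and put $U=X[1/2]$. By the first case, $M$ is geometric over $X_{\F_2}$ and over $U[\sqrt{-1}]$. The equivariant maps $\Lambda\to\Lambda[C_2]\to\Lambda$ compose to an equivalence, so $M_U$ is a retract of $M_U\otimes\Lambda[U[\sqrt{-1}]]$. Hence $M_U$ is geometric, and Lemma \ref{loc} applies.
\end{proof}

\begin{cor}\label{sheaf}
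A motive is constructible if and only if it is étale-locally geometric. The functor $\DMc(-,\Lambda)$ is an étale hypersheaf on qcqs schemes, and it is the étale sheafification of $\DMgm(-,\Lambda)$.
\end{cor}
\begin{proof}
The étale cover of $X$ pulled back from $\Spec\Z[1/2,\zeta_4]\sqcup\Spec\Z[1/3,\zeta_3]$ has no real point. So constructible motives become geometric over it.

Conversely, let $M$ be étale-locally geometric and let $x\in X$. By Lemma \ref{gmc}, $M$ is dualisable over a neighbourhood of a separable closure of $k(x)$. It is thus dualisable over a surjective finite étale cover of a stratum containing $x$, and hence over that stratum. So $M$ is constructible by Lemma \ref{glue}. The other claims follow, since $\DM(-,\Lambda)$ is a hypersheaf.
\end{proof}

\subsection{Reduction to real points.}

In this section $\Lambda$ is a ring. Let $R$ be a real closed field, so that $\Sh(R_{\et},\Lambda)=\D(\Lambda[C_2])$. For $M$ in $\DM(R,\Lambda)$, rigidity identifies $M/2$ with an object of $\Sh(R_{\et},\Lambda\otimes^L_\Z\F_2)$. Let $\theta(M)$ be its underlying complex of $\Lambda[C_2]$-modules. The functor $\theta$ is exact. Since $\rho$ commutes with extension and restriction of scalars,
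$$\rho\theta(M)\simeq M/2\qquad\text{and}\qquad\theta\rho(V)\simeq V/2.$$
As $\Lambda\otimes^L_\Z\F_2$ is perfect over $\Lambda$, the functor $\theta$ sends dualisable motives to $\Dperf{\Lambda}$. For a real point $r$ of a scheme, we put $\theta_r=\theta\circ r^*$.

\begin{thm}\label{real}
Let $\Lambda$ be a ring and let $X$ be a qcqs scheme. A constructible motive $M$ over $X$ is geometric if and only if $\theta_r(M)$ lies in $\Dperm{\Lambda}$ for every real point $r$ of $X$.
\end{thm}

\begin{lem}\label{rcf}
Let $R$ be real closed, let $M\in\DMc(R,\Lambda)$ and let $V\in\Dperf{\Lambda}$. Then $M$ is geometric if and only if $\theta(M)\in\Dperm{\Lambda}$, and $\rho(V)$ is geometric if and only if $V\in\Dperm{\Lambda}$.
\end{lem}
\begin{proof}
The functor $\rho$ sends $\Dperm{\Lambda}$ to geometric motives. In the other direction, we have $\theta(\Lambda[Y](n))\simeq\Lambda\otimes^L_\Z W$, where $W\in\D(\F_2[C_2])$ corresponds to $\F_2[Y](n)$. By Lemma \ref{gmc}, $W$ has finite total homology. It is therefore a finite extension of shifts of $\F_2$, the only simple $\F_2[C_2]$-module. So $\theta$ sends geometric motives to $\Dperm{\Lambda}$.

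It remains to see that $M$ is geometric if $M/2$ is, and that $V$ lies in $\Dperm{\Lambda}$ if $V/2$ does. Multiplication by $2$ on $M$ factors through $M\otimes\rho(\Lambda[C_2])$. This motive is geometric, by Theorem \ref{nonreal} over $R(\sqrt{-1})$. If $M/2$ is geometric, then $2$ is both zero and invertible on the image of $M$ in the Verdier quotient by geometric motives. That image therefore vanishes. The same argument applies to $V$, because $V\otimes_\Lambda\Lambda[C_2]$ is perfect over $\Lambda[C_2]$.
\end{proof}

The following lemma reflects the familiar principle that Galois cohomology in high degrees is controlled by real closures; see \cite{Sch94}.

\begin{lem}\label{field}
Let $k$ be a field and let $M\in\DMc(k,\Lambda)$. If $M_R$ is geometric for every real closed algebraic extension $R$ of $k$, then $M$ is geometric.
\end{lem}
\begin{proof}
Suppose not, and consider the fields $k\subseteq K\subseteq k^s$ for which $M_K$ is not geometric. By Corollary \ref{spread}, if $M$ is geometric over an algebraic extension, it is geometric over a finite subextension. So Zorn's lemma provides a maximal such field $K$. For every finite separable extension $K'\neq K$ of $K$, the motive $M_K\otimes\Lambda[\Spec K']$ is then geometric.

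By Theorem \ref{nonreal}, $K$ is formally real. By hypothesis it is not real closed. So it has an extension of odd degree $d>1$, or it has an element $a$ such that neither $a$ nor $-a$ is a square \cite[Theorem 1.2.2]{BCR98}.

In the first case, multiplication by $d$ on $M_K$ factors through a geometric motive. So does multiplication by $2$, using $K(\sqrt{-1})$. Hence $M_K$ is a retract of a geometric motive, a contradiction.

In the second case, let $b=\pm a$ and let $P_b=\Z[\Spec K(\sqrt b)]$. Consider the exact sequence of Galois modules
$$0\to\Z\to P_b\xrightarrow{1-g}P_b\to\Z\to0,$$
where $g$ is the conjugation of $K(\sqrt b)$. Its class $e_b\in\HH^2(K,\Z)$ is the integral Bockstein $\beta((b))$ of the Kummer class $(b)\in\HH^1(K,\F_2)$. The reduction of $e_b$ modulo $2$ is $(b)^2$. Since $(a)\cup(-a)=0$, we get
$$e_a\cup e_{-a}=\beta\big((a)\cup(-a)^2\big)=0.$$
The cone of $e_b\colon M_K\to M_K[2]$ is built from two copies of $M_K\otimes\Lambda[\Spec K(\sqrt b)]$, so it is geometric. By the octahedral axiom, so is the cone of $e_a\cup e_{-a}\colon M_K\to M_K[4]$. This cone is $M_K[4]\oplus M_K[1]$, again a contradiction.
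\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
The condition is necessary by Lemma \ref{rcf}. If it holds, Lemmas \ref{rcf} and \ref{field} show that $M_{k(x)}$ is geometric for every $x\in X$. By Corollary \ref{spread}, $M$ is geometric over a stratum containing $x$. We conclude by Lemma \ref{glue}.
\end{proof}

\begin{cor}\label{iff}
Conditions (a), (b) and (c) of the Main Theorem are equivalent.
\end{cor}
\begin{proof}
If (c) holds, Theorem \ref{real} gives $\DMgm=\DMc$ over every qcqs $X$-scheme, and (b) follows from Corollary \ref{sheaf}. The same corollary shows that (b) implies (a).

Assume (a), and let $r$ be a real point of $X$. Let $j\colon X[1/2]\to X$ be the open immersion and let $V\in\Dperf{\Lambda}$. The motive $j_\sharp V_{X[1/2]}$ is constructible, hence geometric. Its pullback along $r$ is $\rho(V)$. By Lemma \ref{rcf}, $V$ lies in $\Dperm{\Lambda}$. So $\Lambda$ is $2$-regular.
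\end{proof}

\subsection{Regularity at the prime 2.}

\begin{thm}\label{noeth}
A Noetherian ring $\Lambda$ is $2$-regular if and only if $\Lambda_{\mathfrak p}$ is regular for every prime $\mathfrak p$ containing $2$.
\end{thm}

We denote the generator of $C_2$ by $g$. Over regular rings, generation by permutation modules is known for all finite groups; see Mathew's appendix to \cite{Tre15}, and \cite{BG23}. For $C_2$, the sufficiency in Theorem \ref{noeth} is a short variant of that argument.

\begin{prop}\label{suff}
\begin{enumerate}
\item Let $\Lambda$ be a coherent ring over which every finitely presented module killed by $2$ is perfect. Then $\Lambda$ is $2$-regular. This applies to valuation rings, and to Noetherian rings which are regular at all primes containing $2$.
\item A filtered colimit of $2$-regular rings is $2$-regular.
\end{enumerate}
\end{prop}
\begin{proof}
Let $V\in\Dperf{\Lambda}$.

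(1) As in the proof of Lemma \ref{rcf}, it suffices to treat $V/2$. This is a bounded complex, and each of its homology modules $H$ is finitely presented over $\Lambda$ and killed by $2$. Thus $(g-1)^2H=0$. The modules $(g-1)H$ and $H/(g-1)H$ have trivial action and are perfect over $\Lambda$. Hence they lie in $\Dperm{\Lambda}$, and so does $V/2$.

(2) Since $\Lambda[C_2]$ is finite free over $\Lambda$, the complex $V$ is pseudo-coherent over $\Lambda[C_2]$. Choose a resolution $F$ by finite free $\Lambda[C_2]$-modules, with $F_n=0$ for $n\ll0$. For $n\gg0$, the module $W=\mathrm{coker}(F_{n+1}\to F_n)$ is finite projective over $\Lambda$, and $V$ differs from $W[n]$ by a perfect complex of $\Lambda[C_2]$-modules. A finite projective module with an involution descends to some ring $\Lambda_\alpha$ of the system. There it lies in $\Dperm{\Lambda_\alpha}$, and we conclude by extension of scalars.
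\end{proof}

For the converse we need a supply of involutions. Let $O$ be a ring and let $a,b\in O^n$. On the exterior algebra $\bigwedge^*O^n$, let $\gamma$ act by $(-1)^i$ in degree $i$, and let $\iota_b$ be contraction with the linear form given by $b$. Put
$$\sigma_{a,b}=\gamma+(a\wedge-)+\iota_b.$$
The operator $(a\wedge-)+\iota_b$ is the usual Koszul matrix factorisation of $\sum a_ib_i$, and it anticommutes with $\gamma$. Hence
$$\sigma_{a,b}^2=1+\sum a_ib_i.$$
When $\sum a_ib_i=0$, letting $g$ act by $\sigma_{a,b}$ defines an $O[C_2]$-module $V_{a,b}$ which is finite free over $O$. We study it with the operators that Eisenbud used for complete intersections \cite{Eis80}.

\begin{lem}\label{obstruction}
Let $(O',\mathfrak m)$ be a local ring with residue field $k$ of characteristic $2$. Let $a'_i,b'_i\in\mathfrak m$, and suppose that $f=\sum a'_ib'_i$ is nonzero and killed by $\mathfrak m$. Let $a,b$ be the images of $a',b'$ over $O=O'/(f)$. Then $V_{a,b}$ does not lie in $\Dperm{O}$.
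\end{lem}
\begin{proof}
Put $A=O[C_2]$ and $A'=O'[C_2]$. Let $(F,d)$ be a complex of free $A$-modules with $F_i=0$ for $i\ll0$, and put $\bar F=F\otimes_Ok$. Lift $F$ to a graded free $A'$-module $F'$, and lift $d$ to an $A'$-linear map $d'$ of degree $-1$. Multiplication by $f$ identifies $\bar F$ with $fF'$. So $d'^2=f\tau$ for a unique $k[C_2]$-linear map $\tau\colon\bar F\to\bar F$ of degree $-2$. Since $d'$ commutes with $d'^2$, the map $\tau$ commutes with $d$.

Let $\phi\colon F\to G$ be a chain map between two such complexes, with a lift $\phi'$. Write $d'\phi'-\phi'd'=fh$ with $h\colon\bar F\to\bar G$. Expanding $d'^2\phi'-\phi'd'^2$ gives
$$\tau\phi-\phi\tau=dh+hd.$$
Hence, for every complex $V$ with homology bounded below, $\tau$ induces an operator
$$\chi\colon\Tor^A_{*}(V,k)\to\Tor^A_{*-2}(V,k)$$
which is independent of the choices, natural in $V$ and compatible with shifts. Here $C_2$ acts trivially on $k$. By the long exact sequence of $\Tor$, the complexes $V$ on which some power of $\chi$ vanishes form a thick subcategory.

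This subcategory contains $A$. It also contains the trivial module $O$, because the resolution
$$\cdots\xrightarrow{g-1}A\xrightarrow{g+1}A\xrightarrow{g-1}A$$
lifts to a complex over $A'$. So it contains $\Dperm{O}$.

Now let $V=V_{a,b}$ and $\sigma=\sigma_{a,b}$. The module $V$ has the free resolution
$$\cdots\xrightarrow{g-\sigma}A\otimes_OV\xrightarrow{g+\sigma}A\otimes_OV\xrightarrow{g-\sigma}A\otimes_OV,$$
where $g$ acts on the first factor and $\sigma$ on the second. Lift $\sigma$ to $\sigma'=\sigma_{a',b'}$. Then $(g-\sigma')(g+\sigma')=-f$, so $\tau$ is the identity $\bar F_{i+2}\to\bar F_i$ for all $i\geq0$. Moreover $\sigma$ is the identity modulo $\mathfrak m$, because $k$ has characteristic $2$. So the differentials vanish after applying $-\otimes_Ak$. It follows that $\Tor^A_i(V,k)=V\otimes_Ok\neq0$ and that $\chi\colon\Tor^A_{i+2}(V,k)\to\Tor^A_i(V,k)$ is bijective, for all $i\geq0$. No power of $\chi$ vanishes.
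\end{proof}

\begin{proof}[Proof of Theorem \ref{noeth}]
One direction is Proposition \ref{suff}. For the other, let $\mathfrak p$ be a prime containing $2$ such that $\Lambda_{\mathfrak p}$ is not regular. Let $O$ be the completion of $\Lambda_{\mathfrak p}$. By Cohen's theorem, $O=Q/I$ with $(Q,\mathfrak n)$ regular local and $0\neq I\subseteq\mathfrak n^2$.

Choose $a_1,\dots,a_n\in\mathfrak p$ which minimally generate $\mathfrak p\Lambda_{\mathfrak p}$, and lift their images in $O$ to elements $a'_i\in Q$. The $a'_i$ form a regular system of parameters. The first Koszul homology of $a$ is therefore given by
$$\HH_1(a;\Lambda)_{\mathfrak p}\simeq\HH_1(a;O)\simeq\Tor_1^Q(Q/\mathfrak n,Q/I)\simeq I/\mathfrak nI\neq0.$$
This identification sends the class of a cycle $b$ to $\sum a'_ib'_i$, for any lifts $b'_i\in Q$. So there is $b\in\Lambda^n$ with $\sum a_ib_i=0$ in $\Lambda$ and
$$f=\sum a'_ib'_i\in I\setminus\mathfrak nI.$$
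Since $f\in\mathfrak n^2$, all the $b'_i$ lie in $\mathfrak n$.

Choose an ideal $\mathfrak nI\subseteq I'\subset I$ such that $I/I'$ is one-dimensional over $Q/\mathfrak n$ and spanned by $f$. Lemma \ref{obstruction}, applied to $O'=Q/I'$, shows that $V_{a,b}\otimes_\Lambda O$ is not in $\Dperm{O}$. Hence $V_{a,b}$ is not in $\Dperm{\Lambda}$.
\end{proof}

\begin{ex}
For $n\geq1$, the ring $\Z/n$ is $2$-regular if and only if $4$ does not divide $n$. Let complex conjugation act on $(\Z/4)^2$ by
$$\sigma_{2,2}=\begin{pmatrix}1&2\\2&-1\end{pmatrix}.$$
This gives a dualisable object of $\DM(\mathbb{R},\Z/4)$ which is not geometric. On the other hand, with coefficients in the singular rings $\Z/18$ or $\Z[x]/(x^3-1)$, or in any valuation ring, constructible motives are geometric over every qcqs scheme.
\end{ex}

\subsection{The sphere spectrum.}

Although $\pi_0\Sph=\Z$ is regular, every real point gives an obstruction for étale motivic spectra.

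\begin{thm}\label{sphere}
There is an invertible object of $\DM(\Z[1/2],\Sph)$ whose pullback to every real closed field is not geometric. Consequently, for a qcqs scheme $X$, we have $\DMgm(X,\Sph)=\DMc(X,\Sph)$ if and only if $X$ has no real point.
\end{thm}
\begin{proof}
We use the classical $2$-adic multiples of the tautological line bundle $\lambda$ on $BC_2=\mathbb{RP}^\infty$. The groups $\widetilde{KO}(\mathbb{RP}^n)$ are finite $2$-groups \cite[Theorem 7.4]{Ada62}. So for $\nu\in\Z_2$ the classes $\nu(\lambda-1)$ are defined on each $\mathbb{RP}^n$ and are compatible. By the Milnor sequence they come from a map $BC_2\to BO$, with total Stiefel--Whitney class
$$w=(1+t)^\nu\in\F_2[[t]].$$
These uncountably many series are distinct, so we can choose $\nu$ such that $w$ is not a rational function. The associated stable spherical fibration is an action of $C_2$ on the sphere spectrum, which we call $V$. The motive $V_{\Z[1/2]}$ is invertible.

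Let $R$ be real closed. For $M$ in $\DM(R,\Sph)$, put $\HH^*(M)=\pi_{-*}\map(M,\rho(\F_2))$. The Steenrod algebra acts through the endomorphisms of the Eilenberg--Mac Lane spectrum $\F_2$. The Cartan formula holds because $\rho$ is symmetric monoidal. Write $\Sq=\sum_i\Sq^i$. Rigidity (C) gives the following.
\begin{itemize}
\item For $Y$ smooth, $\HH^*(\Sph[Y])=\HH^*_{\et}(Y,\F_2)$ with its usual action, so that $\Sq^ix=0$ for $i>\deg x$. In particular $\HH^*(\Sph)=\F_2[t]$, with $\Sq(t)=(1+t)t$.
\item Every invertible object of $\D(\F_2[C_2])$ is a shift of the unit. So the cohomology of an invertible motive is free of rank one over $\F_2[t]$, and an external product of generators is a generator.
\item $\HH^*(V_R)$ is the cohomology of the Thom spectrum $V_{hC_2}$. Its generator $u$ satisfies $\Sq(u)=wu$.
\end{itemize}
The motive $\Sph(1)$ is a shifted summand of $\Sph[\mathbb{G}_m]$. So the generator $v$ of its cohomology satisfies $\Sq(v)=qv$ for a nonzero polynomial $q\in\F_2[t]$.

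Let $\mathcal C$ be the class of graded Steenrod modules having a finite filtration in whose subquotients every element is killed by all but finitely many $\Sq^i$. It is closed under shifts, submodules, quotients and extensions. So the motives with cohomology in $\mathcal C$ form a thick subcategory. This subcategory contains all the $\Sph[Y]$, and hence all the $\Sph[Y](m)$ with $m\geq0$. If $M$ is geometric, it follows that $\HH^*(M(m))$ lies in $\mathcal C$ for $m$ large.

Suppose that $V_R$ is geometric. Then $\HH^*(V_R(m))=\F_2[t]\,uv^m$ lies in $\mathcal C$ for some $m\geq0$. The first nonzero step of its filtration contains an element $t^juv^m$, which is killed by all but finitely many $\Sq^i$. But
$$\Sq(t^juv^m)=(1+t)^jq^mw\cdot t^juv^m.$$
So $(1+t)^jq^mw$ is a polynomial, contrary to the choice of $w$.

If $X$ has a real point, the extension by zero of $V_{X[1/2]}$ to $X$ is therefore constructible and not geometric. If $X$ has none, Theorem \ref{nonreal} applies.
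\end{proof}

\end{document}
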